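\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}
\title{Rare regions and the phase diagram of quantum antiferromagnets with hidden degrees of freedom beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous bounds are derived for the weakly coupled random-mass action of an itinerant quantum antiferromagnet with hidden degrees of freedom. They hold on a lattice in $d\ge2$ dimensions, for any number $n\ge2$ of components, in both constrained and unconstrained systems. Rare regions destroy neither the ordered nor the paramagnetic ground state. In the paramagnet they produce a power-law divergence of the susceptibility, with a dynamical exponent that is determined up to a constant factor. At the transition the exponent of the local correlations tends to zero with the bare couplings. The random fixed point of the double $\epsilon$ expansion therefore does not describe the weakly coupled system, even for $n>4$.
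\end{abstract}
\end{frontmatter}

\section{Introduction}

Quenched disorder creates locally ordered regions inside the paramagnetic phase of a magnet \cite{Griffiths}. In an itinerant quantum antiferromagnet \cite{Hertz} the damping makes these rare regions very slow. The double $\epsilon$ expansion gives a random fixed point with power-law scaling \cite{BC,KB}. Narayanan et al.\ \cite{Narayanan} included rare regions approximately, and found this point unstable for $n<4$ and stable for $4<n<n_c$.

Skryabin, Chukin and Shchanov \cite{SCS} added hidden degrees of freedom. Their one-loop equations led to three conclusions. Rare regions destroy the transition for $n<4$. The random fixed point describes it for $4<n<n_c$, where $n_c=16$. The stability range of the unconstrained system is effectively smaller than in mean-field theory.

Later work used other approximations. Vojta and Schmalian \cite{VS} predicted a Griffiths singularity $\chi\sim T^{d/z'-1}$ for $n\ge2$, from scaling arguments and a large-$n$ calculation for independent droplets. The strong-disorder renormalization group gives an infinite-randomness critical point \cite{HKV,VKH}. As noted in Ref.\ \cite{VKH}, that method cannot strictly decide what happens at weak disorder, and the authors appeal to the perturbative runaway flow. Localized overdamped modes have also been studied numerically \cite{PLS,Kryhin}. The closest rigorous results known to us concern undamped spins and rotators in random environments \cite{CKP}, and a single damped rotator in its high-temperature phase \cite{SZ}.

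In this paper we treat the action of Ref.\ \cite{SCS} without replicas, without an expansion in $\epsilon$ or $1/n$, and without assuming that rare regions are independent. We prove that both phases exist, obtain matching bounds on $z'$, and derive a bound that remains valid at the transition itself.

\section{Action and basic equations}

Let $\Lambda\subset\mathbb Z^d$ be a cube whose side is a power of two. Imaginary time is a ring of $N=1/T$ points, with $N$ even. At each point $i=(x,\tau)$ there is an order parameter $\bS_i\in\mathbb R^n$, set to zero outside $\Lambda$, and a nonfluctuating scalar $y_i$. The lattice form of the action of Ref.\ \cite{SCS} is
\begin{align}
\cS={}&\frac12\sum_{\langle xv\rangle,\tau}(\bS_{x\tau}-\bS_{v\tau})^2
+\frac\gamma2\sum_{x,\,\tau<\tau'}K(\tau-\tau')(\bS_{x\tau}-\bS_{x\tau'})^2\nonumber\\
&+\sum_i\Big[\frac{t_x}2\bS_i^2+\lambda_s(\bS_i^2)^2+\mu y_i\bS_i^2+\frac\beta2y_i^2\Big].\label{action}
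\end{align}
Here $\gamma,\beta>0$ and $t_x=t+\delta t_x$. The $\delta t_x$ are independent centered Gaussian variables of variance $\Delta$. The kernel $K$ is the periodization of $1/[\pi(\tau^2-\frac14)]$, $\tau\ne0$. It gives the damping $2\gamma|\sin(\omega/2)|\simeq\gamma|\omega|$. We write $|x|$ and $|\tau|$ for distances on the lattice and the ring, $\av$ for an arithmetic mean, $X_\pm=\max(\pm X,0)$, and $\E$ for the average over all randomness.

Put $\lambda_c=\mu^2/2\beta$ and $u=\lambda_s-\lambda_c$. In the unconstrained system, integration over $y$ leaves the quartic term $u\sum_i(\bS_i^2)^2$. In the constrained system the uniform mode is removed, $\sum_iy_i=0$, which adds the term $\lambda_c(\sum_i\bS_i^2)^2/(N|\Lambda|)$. For this system we take $\mu$ imaginary, as in Ref.\ \cite{SCS}, and write $\lambda_c=-gu$. Its mean-field stability range $\lambda_s>0$ is then $u>0$, $0\le g<1$. For the unconstrained system we assume only $u>0$ and set $g=0$.

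With $G(i,j)=\langle S_i^1S_j^1\rangle$ and $\chi_{xv}=\sum_\tau G((x,0),(v,\tau))$, the averaged susceptibilities are
\[
\chi(T)=\av_x\sum_v\E\chi_{xv},\qquad \chi_{\rm loc}(T)=\av_x\E\chi_{xx}\le\chi(T).
\]
Bounds on them refer to all limit points as $|\Lambda|\to\infty$. Let $\Sigma=\av_x\sum_v\E(\bS_{x0}\cdot\bS_{v0})$. We call the system \emph{paramagnetic} if $\Sigma$ is bounded uniformly in $\Lambda$ and $N$. We call it \emph{ordered} if $\liminf_\Lambda\liminf_N\Sigma/|\Lambda|>0$.

Positive constants $c,C$ depend only on $n,d,\gamma,g$ and may change from line to line. Constants $C_0$ may also depend on $t_0$ below, and $c',C'$ on all parameters except $\Lambda$ and $N$.

\medskip\noindent\textbf{Theorem.} \emph{Let $n\ge2$, $d\ge2$ and $0<t_0\le1$. There is $u_0=u_0(n,d,\gamma,g,t_0)>0$ such that the following holds in both systems for $0<u\le u_0$ and $0<\Delta\le1$.}
\begin{enumerate}
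\item \emph{If $t_0\le t\le1$ and $\Delta\ln(1/u)\le ct^2$, the system is paramagnetic and}
\begin{equation}
\chi(T)\le C'T^{\zeta_--1},\qquad \zeta_-=\min(1,\,ctu/\Delta).\label{upper}
\end{equation}
\item \emph{If $|t|\le t_0$ and $\Delta\le t_0^2/7$, then for all sufficiently small $T$}
\begin{equation}
\chi_{\rm loc}(T)\ge c'T^{\zeta_+-1},\qquad \zeta_+=Ct_0u/\Delta.\label{lower}
\end{equation}
\item \emph{The system is ordered for $-1\le t\le-t_0$. If $\Delta\ln(1/u)\ge C$, it is ordered for all $|t|\le1$.}
\end{enumerate}

Part 1 is proved in Sections 3 and 4, and parts 2 and 3 in Section 5. We first collect three tools.

\emph{The constraint.} Let $g>0$ and $\Omega=N|\Lambda|$. Linearizing the extra term shows that the constrained system is a mixture of unconstrained ones with masses $t_x+s$. For given disorder the density of $s$ is proportional to $\exp(-\Omega s^2/16gu)Z(t+s)$, where $Z$ is the unconstrained partition function. Its logarithmic derivative is
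\begin{equation}
-\frac{\Omega}{8gu}\,(s+4g\bar q),\qquad \bar q=u\av_i\langle\bS_i^2\rangle_{t+s}.\label{logder}
\end{equation}
Let $\delta^2=\av_x\delta t_x^2$. Summing (\ref{SD}) below over $x$ and using the Schwarz inequality gives $0\le4\bar q\le(t+s)_-+\delta+2\sqrt{nu}$. Put
\begin{equation}
s_*=\frac g{1-g}\,(t_-+\delta+2\sqrt{nu}).\label{sstar}
\end{equation}
The bracket in (\ref{logder}) is at least $s$ for $s>0$, and at most $(1-g)(s+s_*)$ for $s<-s_*$. Hence the distance of $s$ from $[-s_*,0]$ is stochastically smaller than the modulus of a centered Gaussian variable of variance $Cu/\Omega$. From now on $\cS$ and $\langle\cdot\rangle$ refer to the unconstrained system with $y$ integrated out.

\emph{Local moments.} We consider subsystems $A\subset\Lambda$, with $\bS=0$ outside $A$, and add to the action a term $\frac12\sum_im_i\bS_i^2$. The masses $m_i\ge0$ are arbitrary and may depend on time. A smaller subsystem is the limit $m_i\to\infty$ on the removed sites.

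Let $q_x=u\max_\tau\langle\bS_{x\tau}^2\rangle$. Use $\langle\bS_i\cdot\partial\cS/\partial\bS_i\rangle=n$ at the maximizing time, together with $2\bS_i\cdot\bS_j\le\bS_i^2+\bS_j^2$. The damping and $m$ contribute nonnegative terms, so
\begin{equation}
t_xq_x-\tfrac12(\nabla^2q)_x+4u^2\langle(\bS_i^2)^2\rangle\le nu,\qquad u^2\langle(\bS_i^2)^2\rangle\ge q_x^2.\label{SD}
\end{equation}
For any $h>0$ this gives $(h-\nabla^2)q\le2nu+(h-2t_x)_+^2/32$ on $A$. The kernel $\Gamma_h=(h-\nabla^2)^{-1}$ on $\mathbb Z^d$ is positive, decays exponentially and has sum $1/h$. By the maximum principle, for all $m$,
\begin{equation}
\langle\bS_{x\tau}^2\rangle\le\frac{2n}h+\frac1{32u}\sum_{a\in A}\Gamma_h(x-a)(h-2t_a)_+^2.\label{moment}
\end{equation}

\emph{Random walks.} The Boltzmann weight has the form $\exp(\sum_{i<j}J_{ij}\bS_i\cdot\bS_j)\prod_i\varphi_i(\bS_i^2)$ with $J_{ij}\ge0$. Let $Z_m(\ell)$ be its integral with $\varphi_i(\bS_i^2+2\ell_i)$ in place of $\varphi_i(\bS_i^2)$, and put $\Xi_m(\ell)=Z_m(\ell)/Z_m(0)$. The formula of Brydges, Fr\"ohlich and Spencer \cite{BFS} states that, for polynomial $O$,
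\begin{equation}
\langle S_i^1O\rangle_m=\sum_j\int_{i\to j}\mathrm d\pi\;\Xi_m(\ell)\,\langle\partial O/\partial S_j^1\rangle_{m+8u\ell}.\label{walk}
\end{equation}
The integral runs over walks from $i$ to $j$, with a factor $J$ for each step and Lebesgue measure for each holding time. The total time spent at each point is $\ell$. Thus $G(i,j)\ge0$ is a total weight of walks. We use two properties of these weights.

First, the explicit form of $\varphi_i$ gives
\begin{equation}
\Xi_m(\ell+\ell')=\Xi_m(\ell)\,\Xi_{m+8u\ell}(\ell').\label{cut}
\end{equation}
We may therefore cut a walk at bonds and sum over the pieces in any order, bounding each sum by its supremum over $m$.

Second, if $\ell$ is supported in $A'\subset A$, then $\Xi_m(\ell)$ in the system $A$ is an average of $\Xi_{m'}(\ell)$ in the system $A'$, over a law of $m'\ge m$ that does not depend on $\ell$. To see this, write $Z_m(\ell)$ as an expectation for a Gaussian field with couplings $J$ and a large constant diagonal term. By Le Jan's isomorphism \cite{LeJan}, half the square of this field is the occupation field of a Poisson ensemble of loops of intensity $n/2$. The loops inside $A'$ give the corresponding field of $A'$. The other loops give an independent field $\ell^o\ge0$. Hence $Z_m(\ell)$ in $A$ is a positive mixture of the integrals $Z_m(\ell+\ell^o)$ in $A'$, which proves the claim with $m'=m+8u\ell^o$.

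These two properties replace the Simon--Lieb inequality \cite{SL}. Because of the supremum over $m$, they need no monotonicity in the couplings and hold for every $n$. We put
\[
X(A)=\sup_{m,i}\sum_jG_{A,m}(i,j).
\]
For finite $N$ this is finite by (\ref{moment}).

\section{Susceptibility of a finite region}

For a chain with $1/\tau^2$ interaction the renormalization group predicts a susceptibility exponential in the coupling \cite{Kosterlitz}. We need such a bound for an inhomogeneous region, with only the slow part of the moment in the exponent.

For a time interval $I$ let $\bU_{x,I}=\av_{\tau\in I}\bS_{x\tau}$. Suppose that, for all $m$ and all $x\in A$, we have $\langle\bS_{x\tau}^2\rangle\le M$ with $M\ge1$, and
\begin{equation}
\langle\bU_{x,I}^2\rangle\le f_x^2\quad\text{whenever }|I|=N_0.\label{hyp}
\end{equation}
We show that, with $F=\sum_xf_x^2$ and uniformly in $N$,
\begin{equation}
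\ln X(A)\le\tfrac{10}9\ln N_0+C\,[F+\ln(2M|A|)].\label{region}
\end{equation}

Put $\varepsilon_k=2^{-k}$, $b_k=\lceil\exp C(1+\varepsilon_kF)\rceil$ and $N_{k+1}=8b_kN_k$. Then $\ln N_k\le\ln N_0+C(k+F)$. We claim that, as long as $8N_k<N$,
\begin{equation}
\langle\bU_{x,I}^2\rangle\le\varepsilon_kf_x^2\quad\text{for $|I|=N_k$ and all $m$}.\label{halving}
\end{equation}
Assume this for $k$ and write $b=b_k$. We use the classical Bogoliubov inequality \cite{Mermin}. Let $\mathcal D$ generate the rotation of all spins in the $(1,2)$ plane by the angle
\[
\theta(\tau)=\Big(1-\frac{\ln\xi(\tau)}{\ln b}\Big)_+,\qquad \xi(\tau)=\max(1,|\tau|/N_k).
\]
Only the damping term changes under this rotation. Integration by parts gives
\[
\langle(\mathcal D\cS)^2\rangle=\langle\mathcal D^2\cS\rangle\le\gamma\sum_{x,\,\tau<\tau'}K(\tau-\tau')\,[\theta(\tau)-\theta(\tau')]^2\langle\bS_{x\tau}\cdot\bS_{x\tau'}\rangle.
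\]
Take two times with $\xi\le\xi'$. The coefficient of the correlation vanishes unless $\xi<b$. Since $K(\tau)\le C/|\tau|^2$, it is at most $C(N_k\ln b)^{-2}[\ln(\xi'/\xi)/(\xi'-\xi)]^2$. The last bracket, read as $1/\xi$ on the diagonal, decreases in both variables. Each set $\lfloor\xi\rfloor=l$ is covered by four intervals of length $N_k$. Correlations are nonnegative, and their sum over two such intervals is at most $N_k^2\varepsilon_kf_x^2$. Therefore
\[
\langle(\mathcal D\cS)^2\rangle\le\frac{C\varepsilon_kF}{\ln^2b}\sum_{l=1}^b\sum_{l'\ge l}\Big[\frac{\ln(l'/l)}{l'-l}\Big]^2\le\frac{C\varepsilon_kF}{\ln b}\le\frac1{16},
\]
where the last step fixes the constant in $b_k$.

Let $\bU$ be the average at $x$ over $[0,N_k)$. Let $\bV$ be the average at $x$ over an interval of the same length on which $\theta=0$. Formula (\ref{walk}) and the uniformity of (\ref{halving}) in $m$ give $\langle(U^1V^2)^2\rangle\le(\varepsilon_kf_x^2/n)^2$, where superscripts on $U$ and $V$ denote components. Since $\mathcal D(U^1V^2)=U^2V^2$, we find
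\[
\langle\bU\cdot\bV\rangle=n\langle U^1V^2\,\mathcal D\cS\rangle\le\tfrac14\varepsilon_kf_x^2.
\]
Now divide an interval of length $N_{k+1}$ into $8b$ blocks. After a translation, this bound applies to any two blocks whose indices differ by at least $b$. The other pairs form at most a quarter of all pairs, and each contributes at most $\varepsilon_kf_x^2$. This proves (\ref{halving}) for $k+1$.

Next we turn a small slow moment into a finite susceptibility, in the spirit of Ref.\ \cite{AN}. Fix $m$ and $i=(x,0)$, and let $N_k\le R<2N_k$. Cutting each walk at its first exit from $|\tau|\le R$ gives
\[
\sum_jG(i,j)\le4N_kM|A|+X(A)\sum_{|\tau_j|\le R}\frac{C\,G(i,j)}{R+1-|\tau_j|}.
\]
The mean over $R$ of the last sum is at most
\[
\frac{C\ln(2N_k)}{N_k}\sum_{|\tau_j|<2N_k}G(i,j)\le C\ln(2N_k)\,(\varepsilon_kM|A|F)^{1/2},
\]
by (\ref{halving}) and the Schwarz inequality. This is below $\frac12$ for some $k\le C[F+\ln(2M|A|)+\ln\ln(3N_0)]$. Taking the supremum over $m$ and $i$ gives $X(A)\le8N_kM|A|$. If $N\le8N_k$, the same bound is trivial. Since $C\ln\ln(3N_0)$ exceeds $\frac19\ln N_0$ by at most a constant, (\ref{region}) follows.

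\section{Paramagnetic phase}

We now assemble the rare regions by an induction over scales, as in localization theory \cite{FS,CKP}. Let $t_0/2\le t\le1$.

\emph{Rare regions.} Call a site bad if $t_x<t/2$, and give it the weight $w_x=4\delta t_x^2/t^2>1$. The weight of a set of bad sites is the sum of their weights. Put
\[
r(w)=u^{-2\sqrt w},\qquad \rho(w)=r(3w/4).
\]
Start from single bad sites. Merge two sets of weights $w,w'$ whenever their distance is at most $r(\min(w,w'))$, and continue until no merger is possible. This is a variant of cumulative merging \cite{MS}. We call the final sets rare regions.

The shortest links used in the mergers form a spanning tree of each region $\cR$. If $\cR$ has weight $w$, its diameter is therefore at most $w\,r(w/2)$. Define
\[
B_\cR=\{v\in\Lambda:\dist(v,\cR)\le\rho(w)\}.
\]
For small $u$ this set lies within distance $2\rho(w)$ of every site of $\cR$. If another region $\cR'$, of weight $w'$, meets $B_\cR$, the stopping rule implies
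\begin{equation}
w'<\tfrac34w,\qquad \dist(\cR,\cR')>r(w'),\qquad B_{\cR'}\cap\cR=\emptyset.\label{sep}
\end{equation}
Put $B_x=B_\cR$ for $x\in\cR$, and $B_x=\{x\}$ for a good site. Let $R_x$ be the largest distance from $x$ to a site of $B_x$.

\emph{Exit weights.} Consider the walks from $(x,\tau)$ in the system $B_x$, followed by one bond to a site $v\in\Lambda\setminus B_x$. Let $\cE_\kappa(x)$ be the supremum over $m$ and $\tau$ of their total weight, counted with the factor $e^{\kappa|v-x|}$. At a good site $\Xi_m$ is bounded by its value for $u=0$, $m=0$, so $X(\{x\})\le1/(2d+t_x)$. Fix $\kappa>0$ so that
\[
p=2d\,e^{3\kappa}/(2d+t_0/4)<1.
\]
Then $\cE_{3\kappa}(x)\le p$ at good sites.

Let $X_{\kappa'}(A)$ be defined like $X(A)$, with an extra factor $e^{\kappa'|x_j-x_i|}$. If $\kappa'\ge0$ and $\cE_{\kappa'}\le p$ on $A$, cutting each walk at its first exit from $B_{x_i}$ gives
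\begin{equation}
X_{\kappa'}(A)\le(1-p)^{-1}\max_{x\in A}X(B_x)\,e^{\kappa'R_x}.\label{chain}
\end{equation}

\emph{Induction.} We prove that there is $C_*=C_*(n,d,\gamma)$ such that, for small $u$, every region of weight $w$ satisfies
\begin{equation}
X(B_\cR)\le e^{C_*tw/u},\qquad \cE_{\kappa(1+1/w)}(x)\le p\quad(x\in\cR).\label{ind}
\end{equation}
Assume this for all lighter regions. Put $A=B_\cR\setminus\cR$ and $\kappa'=\kappa(1+\frac4{3w})\le3\kappa$. By (\ref{sep}) we have $\cE_{\kappa'}\le p$ on $A$. Then (\ref{chain}), used with exponent zero, gives
\[
X(A)\le X_0=(1-p)^{-1}\exp(3C_*tw/4u).
\]
In the system $B_\cR$, the bound (\ref{moment}) with $h=t$ gives
\[
\langle\bS_{x\tau}^2\rangle\le M_x=\frac{2n}t+\frac{t^2}{32u}\sum_{a\in B_\cR\ \rm bad}\Gamma_t(x-a)\,w_a\le\frac{2n}t+\frac wu.
\]

Consider the walks from a site $x\in A$, stopped on the bond by which they first enter $\cR$. Count them with the factor $e^{\kappa|x-a|}$, where $a$ is the site of entry. Let $H<\infty$ be the supremum of their total weight over $m$ and the starting point. By (\ref{sep}) each such walk must leave $B_x$. Hence $H\le p\max(1,H)$, and so $H\le1$.

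Cut a walk that meets $\cR$ at its first entry and its last exit, and sum over the middle piece using $G\le(M_aM_{a'})^{1/2}/n$. It follows that these walks contribute at most $P_x/n$ to $G((x,\tau),(x,\tau'))$, where
\[
P_x=\max_{a\in\cR}M_ae^{-2\kappa|x-a|}.
\]
The walks that avoid $\cR$ contribute at most $X_0$ after summation over $\tau'$. Thus (\ref{hyp}) holds in $B_\cR$ with
\[
N_0=\lceil n|B_\cR|X_0\rceil,\qquad f_x^2=|B_\cR|^{-1}+\min(M_x,P_x).
\]

To estimate $F$, choose $l_0=l_0(t_0,d)$ with $\sum_{|v|>l_0}e^{-2\kappa|v|}\le1$. Let $\mathcal N$ be the set of sites of $B_\cR$ within distance $l_0$ of $\cR$, so that $|\mathcal N|\le C_0w$. The sum of $P_x$ outside $\mathcal N$ is at most $\sum_{a\in\cR}M_a$. By (\ref{sep}), a bad site $a\in A$ has $\dist(a,\cR)>\max(u^{-2},w_a)$. Since $\Gamma_t$ decays exponentially, all these sites together add at most $1$ to $M_x$ on $\mathcal N$ when $u$ is small. Therefore
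\[
F\le1+2\sum_{x\in\mathcal N}M_x\le C_0w+\frac{tw}{16u}\le\frac{tw}u.
\]
As $\ln|B_\cR|\le C\sqrt w\ln(1/u)$, the bound (\ref{region}) becomes
\[
\ln X(B_\cR)\le(\tfrac56C_*+C)\,tw/u+C_0\sqrt w\ln(1/u).
\]
With $C_*=6(C+1)$ and $u$ small, this is the first inequality in (\ref{ind}).

For the second, cut an exiting walk at the last bond by which it leaves $\cR$. The rest of the walk lies in $A$ and covers a distance greater than $\rho(w)-2$. We bound it by (\ref{chain}), with $R_v\le2r(9w/16)$ for $v\in A$. The exit site is within $\rho(w)+1+w\,r(w/2)$ of $x$. Since $\kappa'-\kappa(1+1/w)=\kappa/3w$, we obtain
\[
\ln\cE_{\kappa(1+1/w)}(x)\le C_0+\frac{2C_*w}u+6\kappa u^{-\frac32\sqrt w}+2\kappa w\,u^{-\sqrt{2w}}-\frac{\kappa}{3w}\,u^{-\sqrt{3w}}.
\]
The right side tends to $-\infty$ as $u\to0$, uniformly in $w\ge1$. This completes the induction.

Let $W_v$ be the largest weight of a region with $v\in B_\cR$, or zero if there is none. Repeat the derivation of (\ref{chain}) for walks that end at the site $v$, with the factor $\exp[\kappa(|x-v|-2\rho(W_v))_+]$. This factor equals $1$ whenever $v\in B_x$. Hence, for all $m$ and $N$,
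\begin{equation}
\chi_{xv}\le Y_{xv}=(1-p)^{-1}\exp\big[C_*tW_v/u-\kappa(|x-v|-2\rho(W_v))_+\big].\label{decay}
\end{equation}

\emph{Disorder average.} Put $\alpha=t^2/32\Delta$ and assume $8(d+1)\ln(1/u)\le\alpha$, which is the condition of part 1. For each merger, take the square root of the smaller weight. The sum of these roots over a region is at most $2(w-\sqrt w)$. This follows by induction from $2\sqrt{w_1+w_2}\le\sqrt{w_1}+2\sqrt{w_2}$ for $w_1\le w_2$.

The edge lengths of the spanning tree thus obey $\prod_e|e|\le u^{-4w}$. If $v\in B_\cR$, we can root the tree at a site $a$ with $1+|a-v|\le u^{-4w}$. Consequently
\[
e^{\alpha w}\le(1+|a-v|)^{-d-1}\prod_e|e|^{-d-1}\prod_{x\in\cR}e^{2\alpha w_x}.
\]
Sum the right side over all rooted trees on distinct bad sites. A Gaussian integral gives $\E[e^{2\alpha w_x};\,x\text{ bad}]\le e^{-2\alpha}\le u$. There are at most $4^k$ rooted plane trees with $k$ vertices, and the sums over the root and the edges converge. So, for small $u$,
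\begin{equation}
\E e^{\alpha W_v}\le1+\sum_{k\ge1}(Cu)^k\le2.\label{tail}
\end{equation}

Take $\zeta=\min(1,\alpha u/4C_*t)$, which has the form of $\zeta_-$. Since $\ln\rho(W)$ is proportional to $\sqrt W$, (\ref{decay}) and (\ref{tail}) give $\E Y_{xv}^{2\zeta}\le C'(1+|x-v|)^{-2d-2}$. Also $\chi_{xv}\le N(q_xq_v)^{1/2}/u$, and $\E q_x^2\le C'$ by (\ref{moment}). Interpolating between the two bounds on $\chi_{xv}$ and using the Schwarz inequality, we find
\[
\E\chi_{xv}\le C'N^{1-\zeta}(1+|x-v|)^{-d-1}.
\]
The equal-time correlation is at most $Y_{xv}$ and at most $(q_xq_v)^{1/2}/u$, so it obeys the same bound without the factor $N^{1-\zeta}$. Summing over $v$ proves part 1 for the unconstrained system.

For the constrained system we apply these bounds with $t/2$ in place of $t$ and $m=t/2+s$. They hold simultaneously for all $s\ge-t/2$. If $\delta\le2\sqrt\Delta$ and $u$ is small, (\ref{sstar}) gives $s_*\le t/4$. The event $s<-t/2$ therefore has probability at most $C'e^{-c'|\Lambda|}$. By (\ref{moment}) and the Schwarz inequality it adds at most $C'|\Lambda|e^{-c'|\Lambda|}$ to $\Sigma$ and to $T\chi(T)$. This completes part 1.

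\section{Local and long-range order}

Disorder destroys reflection positivity in space, so the usual proof of order is not available. We use the damping instead. A block of side $L$ keeps its direction for a time exponential in $L^d/u$. We show that a time exponential in $L\ln(2L/u)$ is enough to align it with its neighbours.

In this section $m=0$, and the $t_x$ may have any joint law with $\sup_x\E t_x^2\le C$. By (\ref{sstar}) this includes the constrained system, with $s$ absorbed in $t_x$. Put $\psi_i=\sqrt u\,S_i^1$ and $\Phi_B(\tau)=\av_{x\in B}\psi_{x\tau}$. Omitted time arguments are zero.

\emph{Moments.} For a cube $Q\subset\Lambda$ of side $L$,
\begin{align}
4(n+2)\av_{x\in Q}\langle\psi_x^2\rangle&\ge-\av_{x\in Q}t_x-2d/L,\label{second}\\
\av_{x\in Q}\E\psi_x^4&\le C\Big(u+\av_{x\in Q}\E t_x^2+1/L\Big).\label{fourth}
\end{align}
The first line is $\langle\mathcal D^2\cS\rangle\ge0$ for the uniform shift of $S^1$ on $Q$. For the second, average (\ref{SD}) over $Q$, use $-t_xq_x\le t_x^2/4+q_x^2$, and bound the boundary terms by (\ref{moment}) with $h=1$. In particular $\E\psi_x^4\le C$.

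The probability density of $S_i^1$ is bounded by half its total variation. This is at most $\frac12\langle(\partial\cS/\partial S_i^1)^2\rangle^{1/2}=\frac12\langle\partial^2\cS/\partial(S_i^1)^2\rangle^{1/2}$. Hence
\begin{equation}
\mathrm{Prob}(|S_i^1|<\eta)\le C\eta.\label{small}
\end{equation}

\emph{Coherence in time.} For fixed masses the system is a homogeneous ring of spins in $\mathbb R^{n|\Lambda|}$. Its coupling is reflection positive, because $1/(\tau^2-\frac14)=\int_0^1\xi^{\tau-3/2}(1-\xi)\,\mathrm d\xi$ for $\tau\ge1$. The infrared bound \cite{FILS} holds for such a ring with any single-spin measure. It states that each unit spin component has mean square Fourier amplitude at most $1/(2\gamma|\sin(\omega/2)|)$ at frequency $\omega\ne0$. Summing over frequencies gives
\begin{equation}
\E[\Phi_B(\tau)-\Phi_B(0)]^2\le Cu\,|B|^{-1}\ln(1+|\tau|).\label{IR}
\end{equation}

\emph{Alignment.} Let $x\ne v$ be joined in $\Lambda$ by a self-avoiding path $P$ of $l$ bonds. Let $I$ be a time interval and $0<\eta\le\frac12$. We claim that
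\begin{equation}
\E\Big(\av_{\tau\in I}\psi_{x\tau}\psi_{v\tau}\Big)_-\le C(l\eta)^{1/2}+C(2/\eta^2)^{l/2}|I|^{-1/4}.\label{align}
\end{equation}
The proof adapts the fluctuation argument for uniqueness of the percolation cluster \cite{AKN}.

Given all $|S_i^1|$ and the other components, the signs of $S_i^1$ form an Ising ferromagnet. In its cluster representation \cite{ES}, given the spins, bonds between equal signs are open independently with probability $1-\exp(-2J_{ij}|S_i^1S_j^1|)$, and the other bonds are closed. Given the bonds, the moduli and the other components, the clusters $k$ carry independent symmetric signs $\sigma_k$.

Let $P_\tau$ be the copy of $P$ at time $\tau$. Put $a_\tau=|\psi_{x\tau}\psi_{v\tau}|$ if $|S^1|\ge\eta$ along $P_\tau$, and $a_\tau=0$ otherwise. By (\ref{small}) and the Schwarz inequality, dropping the times of the second kind costs at most the first term of (\ref{align}). The remaining time average is
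\[
\Psi+\sum_{k\ne k'}\sigma_k\sigma_{k'}D_{kk'},\qquad D_{kk'}=\av_{\tau\in I}a_\tau\mathbf 1\{(x,\tau)\in k,\ (v,\tau)\in k'\},
\]
where $\Psi=\sum_kD_{kk}\ge0$. The sum over $k\ne k'$ has mean square at most $2\E\sum_{k\ne k'}D_{kk'}^2$.

Let $\Psi_\tau\ge\Psi$ be the value of $\Psi$ after all bonds of $P_\tau$ are opened. If the ends of $P_\tau$ lie in different clusters $k,k'$, then $\Psi_\tau-\Psi\ge D_{kk'}$. Thus
\[
\sum_{k\ne k'}D_{kk'}^2\le\av_{\tau\in I}a_\tau(\Psi_\tau-\Psi).
\]
Let $o_\tau$ be the indicator that $P_\tau$ is open, and $p_\tau$ its mean given the spins. Given the bonds and moduli, the signs along $P_\tau$ agree with probability at least $2^{-l}$. In that case $p_\tau\ge\eta^{2l}$, provided $a_\tau\ne0$. Given the spins, the $o_\tau$ are independent, and $p_\tau\Psi_\tau$ has the same mean as $o_\tau\Psi$. Therefore
\begin{align*}
(\eta^2/2)^l\,\E\sum_{k\ne k'}D_{kk'}^2&\le\E\av_{\tau\in I}a_\tau p_\tau(\Psi_\tau-\Psi)\\
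&=\E\Big[\Psi\av_{\tau\in I}a_\tau(o_\tau-p_\tau)\Big]\le C|I|^{-1/2}.
\end{align*}
The last step uses $\E a_\tau^2\le C$ and $\E\Psi^2\le C$. This proves (\ref{align}).

\emph{Block recursion.} Divide a cube of side $2L$ into $2^d$ blocks of side $L$. Two of its sites are joined by a path with $l\le2dL$. Choose $\eta=u/2L^2$ and $|I|=\lceil(2/\eta^2)^{4dL}\eta^{-2}\rceil$, with $0\in I$. Then $\ln|I|\le CL\ln(2L/u)$, and the right side of (\ref{align}) is at most $C(u/L)^{1/2}$. Average (\ref{align}) over $x\in B$ and $v\in B'$ for two different blocks, and remove the time average by (\ref{IR}). Since $d\ge2$,
\[
\E(\Phi_B\Phi_{B'})_-\le C(u/L)^{1/2}+C\big[uL^{1-d}\ln(2L/u)\big]^{1/2}\le C(u/L)^{1/3}.
\]
Any real numbers satisfy $\sum_j|\Phi_j|-|\sum_j\Phi_j|\le2[\sum_{j<k}(\Phi_j\Phi_k)_-]^{1/2}$. Doubling the side thus lowers the block average of $\E|\Phi|$ by at most $C(u/L)^{1/6}$. These losses are summable over dyadic $L$. For a cube $Q$ whose side $L$ is a power of two, and for $\ln N\ge CL\ln(2L/u)$, we conclude that
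\begin{equation}
\E|\Phi_Q|\ge\av_{x\in Q}\E|\psi_x|-Cu^{1/6}\ge\frac{(\av_Q\E\psi_x^2)^{3/2}}{(\av_Q\E\psi_x^4)^{1/2}}-Cu^{1/6}.\label{order}
\end{equation}
The second step is H\"older's inequality.

\emph{Long-range order.} Take $Q=\Lambda$ large and let $N\to\infty$. In the constrained system $\E s_+\to0$. For $t\le-t_0$, (\ref{second}) gives $\av\E\psi_x^2\ge ct_0$. Then (\ref{order}) is bounded away from zero for small $u$.

For any $|t|\le1$, the event $t_x\le-2d-1$ has probability at least $e^{-C/\Delta}$. By (\ref{second}) with $L=1$ we have $\E\psi_x^2\ge ce^{-C/\Delta}$. Again (\ref{order}) is bounded away from zero once $\Delta\ln(1/u)$ exceeds a constant. Since $\E\Phi_\Lambda^2=u\Sigma/(n|\Lambda|)$, part 3 follows.

\emph{Griffiths singularity.} Let $|t|\le t_0$. Let $L$ be the smallest power of two with $L^d\ge C_1(u/t_0)\ln N$, where $C_1$ is fixed below. For large $N$ the side $L$ is large, and the condition for (\ref{order}) holds because $d\ge2$.

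Tile $\Lambda$ by cubes $Q$ of side $L$. For one of them, condition on the event that $-4t_0\le\delta t_x\le-3t_0$ throughout $Q$. Since $2\pi\Delta\le t_0^2$, this event has probability at least
\begin{equation}
\exp(-8t_0^2L^d/\Delta)\ge N^{-2^{d+3}C_1t_0u/\Delta}.\label{prob}
\end{equation}
Take $u\le t_0^2$ and let $|\Lambda|\to\infty$. By (\ref{sstar}), the conditional law has $\E t_x\le-2t_0+o(1)$ and $\E t_x^2\le Ct_0^2$ on $Q$. Equations (\ref{second}), (\ref{fourth}) and (\ref{order}) then give $\E\Phi_Q^2\ge ct_0$ for small $u$. By (\ref{IR}), the average over the whole time ring satisfies
\[
\E\Big(\av_\tau\Phi_Q(\tau)\Big)^2\ge ct_0-CuL^{-d}\ln N\ge ct_0/2,
\]
if $C_1=C_1(n,d,\gamma,g)$ is large. By convexity, $\av_{x\in Q}\chi_{xx}\ge(N/u)\langle(\av_\tau\Phi_Q(\tau))^2\rangle$. Multiplying by (\ref{prob}) and averaging over the cubes proves part 2. The theorem is proved.

\section{Phase diagram and fixed points}

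We begin with the stability range. The partition function is finite inside the mean-field ranges $u>0$ (unconstrained) and $\lambda_s>0$ (constrained). Uniform fields make it diverge when these inequalities are reversed. In the unconstrained system the law of $\bS$ is the same along each line $\lambda_s-\lambda_c=\mathrm{const}$. Crossing the separatrix of Ref.\ \cite{SCS} along such a line therefore changes no correlation function of the order parameter.

Next fix $t=t_0>0$ and a small $u$. The theorem gives the three regimes of Table~\ref{table:1}.
\begin{table}
\caption{Ground state for fixed $0<t\le1$, small $u$, $n\ge2$ and $d\ge2$}
\label{table:1}
\begin{tabular}{ll}\hline
Disorder & Ground state\\ \hline
$\Delta\le ctu$ & paramagnet with bounded $\chi(T)$\\
$Ctu\le\Delta\le ct^2/\ln(1/u)$ & paramagnet with power-law divergent $\chi(T)$\\
$C/\ln(1/u)\le\Delta\le1$ & long-range order\\ \hline
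\end{tabular}
\end{table}
In the second regime write $\chi(T)=T^{d/z'-1}$. By (\ref{upper}) and (\ref{lower}), every limit point of $z'$ as $T\to0$ satisfies
\begin{equation}
c\,\frac{\Delta}{tu}\le z'\le C\,\frac{\Delta}{tu},\label{zprime}
\end{equation}
and the same holds for $\chi_{\rm loc}$. This establishes the singularity predicted in Ref.\ \cite{VS} at finite $n$, with all interactions between rare regions included. The table also shows that, at fixed $t>0$, order sets in at a disorder strength of order $1/\ln(1/u)$.

Finally consider the transition. Let $u\to0$ with $\Delta\ln(1/u)\to0$ and $u/\Delta$ bounded, for example along any ray $\Delta/u=\mathrm{const}>0$. Fix any $t_0$. By parts 1 and 3, every boundary of either phase in $-1<t<1$ eventually lies in $|t|\le t_0$. So (\ref{lower}) holds at the transition.

At a conventional fixed point the averaged autocorrelation decays as $\tau^{-\zeta_c}$, with the universal exponent $\zeta_c=(d+z-2+\eta)/z>0$, where $\eta$ now denotes the anomalous dimension. Up to logarithms, $\chi_{\rm loc}\sim T^{\min(\zeta_c,1)-1}$. Comparison with (\ref{lower}) gives $\min(\zeta_c,1)\le Ct_0u/\Delta$. Since $t_0$ is arbitrary,
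\begin{equation}
\zeta_c\to0\qquad\text{as }u\to0.\label{nofp}
\end{equation}
No single fixed point with $\zeta_c>0$ can therefore describe the transition for all sufficiently weak couplings on such a ray. This applies to the random fixed points of Refs.\ \cite{KB,Narayanan,SCS} for one time dimension. It agrees with the infinite-randomness scenario \cite{HKV,VKH}, in which $\zeta_c=0$. We have not proved that $\zeta_c=0$ at fixed couplings, or that there is a single continuous transition. The constants in (\ref{zprime}) are not sharp.

To summarize, at weak coupling the value $n=4$ does not separate the two behaviours found at one loop. For every $n\ge2$, with or without the constraint, an ordered and a paramagnetic ground state both survive the rare regions. The paramagnet contains a Griffiths phase with the exponent (\ref{zprime}), and the transition is not governed by the perturbative random fixed point.

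\end{document}
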